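\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.5in,height=21.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Second-order asymptotics for interacting RSPs]
{Networks of reinforced stochastic processes:\\
second-order asymptotics for every interaction matrix}
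\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the empirical means of the actions in a network of reinforced
stochastic processes with step sizes $r_n\sim cn^{-\gamma}$. The central limit
theorems of Aletti, Crimaldi and Ghiglietti require $\gamma>1/2$, an irreducible
and diagonalizable interaction matrix and, when $\gamma=1$, a large spectral gap
and an error bound on $r_n$. They also degenerate when the network polarizes.
We obtain second-order asymptotics for every interaction matrix, every
$0<\gamma\le1$ and every $c>0$, with no error bound. When the gap is small, the
fluctuations have an almost sure, possibly oscillating, profile whose amplitude
is non-zero off the polarization event. For irreducible networks we prove that
polarization forces all the actions to be eventually constant, so that the exact
rate is known on the whole probability space. We also prove a conditional
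central limit theorem in total variation, which implies that the law of the
common limit is absolutely continuous on $(0,1)$.
\end{abstract}

\maketitle

\section{Framework, model and main ideas}

Consider finitely many agents who repeatedly choose between two actions. Each
choice reinforces the inclination of the agent who made it, and each inclination
affects the choices of the neighbours. Such systems, which include interacting
P\'olya urns, tend to synchronize. An observer usually sees only the actions, and
so wants to know how fast their frequencies settle down.

Let $V=\{1,\dots,N\}$ and let $W=[w_{h,j}]$ be a non-negative matrix with
$W^\top\one=\one$, where $w_{h,j}$ is the influence of $h$ on $j$. Let $\bZ_0$ be
a random vector in $[0,1]^N$ and
$\cF_n=\sigma(\bZ_0,\mathbf X_1,\dots,\mathbf X_n)$. Given $\cF_n$, the actions
$X_{n+1,j}\in\{0,1\}$, $j\in V$, are independent, and
\begin{equation}\label{model}
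E[\mathbf X_{n+1}\mid\cF_n]=W^\top\bZ_n,\qquad
\bZ_{n+1}=(1-r_n)\bZ_n+r_n\mathbf X_{n+1},\qquad
\bN_n=\frac1n\sum_{k=1}^n\mathbf X_k ,
\end{equation}
where $0\le r_n<1$ and $n^\gamma r_n\to c>0$. If $W$ is irreducible and
$0<\gamma\le 1$, the inclinations $\bZ_n$ and the empirical means $\bN_n$
converge to $Z_\infty\one$ for a random $Z_\infty\in[0,1]$.

Aletti, Crimaldi and Ghiglietti \cite{ACG19}, building on \cite{ACG17,CDLM},
proved stable central limit theorems (CLTs) for $(\bZ_n,\bN_n)$ when $W$ is
irreducible and diagonalizable and $1/2<\gamma\le1$. For $\gamma=1$ and $N\ge2$
they also assume
\begin{equation}\label{extra}
nr_n=c+O(1/n)\qquad\text{and}\qquad \re\lambda^*\le 1-(2c)^{-1},
\end{equation}
where $\lambda^*$ has the largest real part among the eigenvalues of $W$ other
than $1$. In \cite{ACG20} they treated weighted means and found the rate of
synchronization of $\bN_n$ for $1/2<\gamma<1$. Yang, Jiang, Hu and Bai
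\cite{YJHB} allowed Jordan blocks and hierarchical networks with one leading
group, still under $\gamma>1/2$ and \eqref{extra}. For mean-field P\'olya urns
with a small gap, the inclinations were studied in \cite{CDM}. First-order
asymptotics for general step sizes are in \cite{ACG24a}.

All these CLTs have a covariance proportional to $Z_\infty(1-Z_\infty)$. Hence
they give no rate on the \emph{polarization} event $\{Z_\infty\in\{0,1\}\}$,
which has positive probability whenever $\gamma<1$ or $c>1$ \cite{ACG24b}. Even
for $N=1$, the time-dependent P\'olya urn of Pemantle \cite{Pem}, Sidorova
\cite[Remark 3]{Sid} leaves open whether polarization can occur while both
actions keep appearing.

Here $W$ is arbitrary, $0<\gamma\le1$, and \eqref{extra} is not assumed. For
irreducible $W$, our results give the following complete picture.
\begin{itemize}
\item On $\{Z_\infty\in\{0,1\}\}$ all the actions are eventually constant, and so
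is $n(\bN_n-Z_\infty\one)$. This answers Sidorova's question for the step sizes
considered here. It is the only case when $\gamma\le1/2$.
\item On $\{0<Z_\infty<1\}$, for $1/2<\gamma<1$, a joint CLT holds on three
different scales.
\item On $\{0<Z_\infty<1\}$, for $\gamma=1$, every linear function of $\bZ_n$ or
$\bN_n$ falls into one of three regimes, each with a non-degenerate limit. The
border between Gaussian and almost sure behaviour is the convergence of an
explicit series.
\item The law of $Z_\infty$ is absolutely continuous on $(0,1)$. It was known to
have no atoms there \cite{Pem,ACG17}.
\end{itemize}
The theorems hold for reducible $W$ as well, including networks with several
leading groups. For these, when $\gamma=1$, two points are not fully resolved;
see Remark \ref{limits}.

The CLTs come from writing $(\bZ_n,\bN_n)$ as a linear transform of one
martingale with deterministic matrix coefficients, whose limits we find without
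diagonalizing. Three regimes of this kind are familiar for urns and stochastic
approximation with a deterministic limit \cite{Jan,Zha}. The averaging effect for
$\gamma<1$ is that of \cite{PJ}, and Gaussian fluctuations around a random drift
appear in \cite{KT}. For polarization we start from the second moment bound used
in \cite{LPT,ACG24b} and add a square-root Lyapunov function. One step uses
Laplace transforms as in \cite{Sid}; see also \cite{LP} for related results on
the two-armed bandit. Absolute continuity follows from Lindeberg's method, with
the Gaussian approximation of the future as a smoothing kernel. This combines the
idea of excluding atoms by a conditional CLT \cite{AMS} with smoothing in the
spirit of \cite{FP}.

Section \ref{notation} fixes the notation, Section \ref{results} states and
discusses the results, and Section \ref{proofs} proves them. Appendix \ref{appA}
contains three deterministic lemmas, and Appendix \ref{appB} states the
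martingale results that we quote.

\section{Notation and assumptions}\label{notation}

The following is our only standing hypothesis.

\begin{ass}\label{ass}
$W$ is non-negative with $W^\top\one=\one$, $0\le r_n<1$, and
$n^\gamma r_n\to c$ for some $c>0$ and $0<\gamma\le1$.
\end{ass}

We write $\|\cdot\|$ for the Euclidean and operator norms, $B^*$ for the
conjugate transpose, and $C,\kappa$ for positive constants that may change from
line to line. We set
\[
t_n=\sum_{k<n}r_k,\qquad p_{k,n}=\prod_{l=k}^{n-1}(1-r_l),\qquad p_n=p_{0,n},
\qquad A=I-W^\top .
\]
For $\alpha\in Sp(A)$, let $\Pi_\alpha$ be the spectral projection and
$J_\alpha=(A-\alpha I)\Pi_\alpha$. With the convention $J_\alpha^0=\Pi_\alpha$,
\begin{equation}\label{jordan}
e^{-tA}=\sum_{\alpha\in Sp(A)}e^{-\alpha t}\sum_{l\ge0}\frac{(-t)^l}{l!}J_\alpha^l .
\end{equation}
Since $W^\top$ is stochastic, so is $e^{-tA}$ for $t\ge0$. Moreover $J_0=0$, and
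every other eigenvalue of $A$ has positive real part. We put $\Pi=\Pi_0$,
$\hP=I-\Pi$ and $A^\#=\int_0^\infty e^{-tA}\hP\,dt$, so that $AA^\#=\hP$.

A \emph{class} is a strongly connected component $\cC$ of the graph with edges
$\{(h,j):w_{h,j}>0\}$. It is \emph{leading} if no edge enters it from outside,
and then its vertices are called leading. The spectral radius $\rho_\cC$ of the
restriction of $W$ to $\cC$ equals $1$ if and only if $\cC$ is leading. The
columns of the stochastic matrix $\Pi$ indexed by non-leading vertices vanish. If
$W$ is irreducible, then $\Pi=\one\pi^\top$ for a positive probability vector
$\pi$, which is $N^{-1/2}\mathbf v_1$ in the notation of \cite{ACG19}.

We say that $j$ \emph{fixates} if $(X_{n,j})_n$ is eventually constant. For
$z\in[0,1]^N$ let $\Gamma(z)=\operatorname{diag}(z_j(1-z_j))$. With $\bZ_\infty$
as in Theorem \ref{first} below, and for a matrix-valued $g\in L^2(0,\infty)$, we
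set
\[
\Gamma_\infty=\Gamma(\bZ_\infty),\qquad
\Omega_+=\{\bZ_\infty\in(0,1)^N\},\qquad
\langle g\rangle=\int_0^\infty g(x)\,\Gamma_\infty\,g(x)^\top dx .
\]
A random vector $\xi$ is \emph{absolutely continuous on $\Omega_+$} if
$P(\{\xi\in B\}\cap\Omega_+)=0$ for every Lebesgue-null Borel set $B$.

\section{Main results and discussion}\label{results}

We begin with the first-order result. It is essentially known
\cite{ACG24a,ACG24b}, and we prove it because we need the estimates.

\begin{theo}\label{first}
The sequences $\bZ_n$ and $\bN_n$ converge almost surely to the same random
vector $\bZ_\infty$, and $\bZ_\infty=\Pi\bZ_\infty=W^\top\bZ_\infty$. If
$\gamma\le1/2$, then $Z_{\infty,j}\in\{0,1\}$ almost surely for every leading $j$.
\end{theo}

The next theorem describes the event on which the CLTs degenerate. The case
$Z_{\infty,j}=1$ is symmetric, since $(\one-\bZ_n,\one-\mathbf X_n)$ also
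satisfies \eqref{model}.

\begin{theo}\label{polar}
Let $j\in V$. Almost surely on $\{Z_{\infty,j}=0\}$ the following hold.
\begin{itemize}
\item[(a)] If $\gamma<1$, or if $j$ is leading, then $j$ fixates.
\item[(b)] If $\gamma=1$, then either
\[
N_{n,j}\sim\eta\,e^{-at_n}t_n^d
\]
for some random $\eta>0$, integer $d\ge0$ and real $a\in Sp(A)$ with $0<ca<1$, or
$nN_{n,j}=O(n^\epsilon)$ for every $\epsilon>0$. In the second case $j$ fixates,
provided that no class satisfies $c(1-\rho_\cC)=1$.
\end{itemize}
\end{theo}

If $j$ fixates, then $n(N_{n,j}-Z_{\infty,j})$ and $(Z_{n,j}-Z_{\infty,j})/p_n$
are eventually constant. Off the polarization event the limits are smooth, in the
following sense.

\begin{theo}\label{tv}
Let $\gamma>1/2$ and let $L$ be a real $q\times N$ matrix of rank $q$ with
$\sum_kr_k^2\|Le^{t_kA}\|^2<\infty$. Then $\xi^L=\lim_nLe^{t_nA}\bZ_n$ exists
almost surely. Almost surely on $\Omega_+$, the total variation distance between
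the conditional law of $\xi^L$ given $\cF_n$ and
\[
\cN\Big(E[\xi^L\mid\cF_n],\
\sum_{k\ge n}r_k^2\,Le^{t_kA}\,\Gamma_\infty\,(Le^{t_kA})^\top\Big)
\]
tends to zero. In particular, $\xi^L$ is absolutely continuous on $\Omega_+$.
\end{theo}

\begin{cor}\label{irr}
Let $W$ be irreducible, so that $\bZ_\infty=Z_\infty\one$, and let
$P(\bZ_0\in\{\mathbf 0,\one\})=0$.
\begin{itemize}
\item[(i)] Up to a null set, $Z_\infty\in\{0,1\}$ if and only if all the vertices
fixate.
\item[(ii)] This event has probability $1$ if $\gamma\le1/2$, probability $0$ if
$\sum_np_n=\infty$, and probability in $(0,1)$ otherwise.
\item[(iii)] The restriction to $(0,1)$ of the law of $Z_\infty$ is absolutely
continuous.
\end{itemize}
\end{cor}

Part (ii) is in \cite{ACG24b} under the additional condition that
$\sum_n(r_n-cn^{-\gamma})$ converges. We now turn to the fluctuations, first for
$\gamma<1$.

\begin{theo}\label{sub}
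Let $\gamma<1$ and $S=\int_0^\infty e^{-sA}\hP\,\Gamma_\infty(e^{-sA}\hP)^\top ds$.
\begin{itemize}
\item[(i)] If $\gamma\le1/2$, then
\[
\big(r_n^{-1/2}(\bZ_n-\bZ_\infty),\ \sqrt n\,(\bN_n-\bZ_\infty)\big)
\longrightarrow
\cN(\mathbf 0,S)\otimes\cN\big(\mathbf 0,A^\#\Gamma_\infty(A^\#)^\top\big)
\quad\text{stably}.
\]
\item[(ii)] If $\gamma>1/2$, then
\[
\left(r_n^{-1/2}\hP\bZ_n,\
\begin{pmatrix}\sqrt n\,\hP\bN_n\\
n^{\gamma-1/2}(\Pi\bZ_n-\bZ_\infty)\\
n^{\gamma-1/2}(\Pi\bN_n-\bZ_\infty)\end{pmatrix}\right)
\longrightarrow\cN(\mathbf 0,S)\otimes\cN(\mathbf 0,\langle g_\gamma\rangle)
\quad\text{stably},
\]
where
\[
g_\gamma(x)=\begin{pmatrix}1_{\{x<1\}}A^\#\\ -cx^{-\gamma}1_{\{x>1\}}\Pi\\
-cx^{-\gamma}\min(x,1)\,\Pi\end{pmatrix}.
\]
\end{itemize}
\end{theo}

\begin{rem}
Part (ii) contains \cite[Theorem 3.2]{ACG19}. Together with Theorem \ref{polar},
Theorem \ref{sub} gives the exact rate at every vertex $j$ when $\gamma<1$. If
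$Z_{\infty,j}\in\{0,1\}$, then $j$ fixates. If
$[\Pi\Gamma_\infty\Pi^\top]_{jj}>0$, then $N_{n,j}-Z_{\infty,j}$ has order
$n^{1/2-\gamma}$. In the remaining case $j$ is not leading, and every $h$ with
$\Pi_{jh}>0$ fixates. The order is then $n^{-1/2}$, because
$[\Gamma_\infty]_{jj}>0$ and $A^\#_{jj}=\int_0^\infty[e^{-tA}]_{jj}\,dt>0$.
\end{rem}

For $\gamma=1$, let $\Pi_s$, $\Pi_c$ and $\Pi_f$ (slow, critical and fast) be the
sums of the $\Pi_\alpha$ with $c\re\alpha<1/2$, $c\re\alpha=1/2$ and
$c\re\alpha>1/2$ respectively. They are real matrices. With $x^{cA}=e^{c\ln(x)A}$,
put
\[
g(x)=\frac cx\,x^{cA}\big(1_{\{x<1\}}\Pi_f-1_{\{x>1\}}\Pi_s\big),\qquad
h(x)=1_{\{x<1\}}I+W^\top\!\int_x^\infty g(u)\,\frac{du}u .
\]

\begin{theo}\label{exp}
Let $\gamma=1$. The limit $\xi=\lim_ne^{t_nA}\Pi_s\bZ_n$ exists almost surely, and
$\Pi\xi=\bZ_\infty$. With $\zeta_n=e^{-t_nA}\xi+\Pi_c\bZ_n$, we have
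\[
\sqrt n\begin{pmatrix}\bZ_n-\zeta_n\\
\bN_n-\frac1n\sum_{m<n}W^\top\zeta_m\end{pmatrix}
\longrightarrow\cN\left(\mathbf 0,\left\langle\binom gh\right\rangle\right)
\quad\text{stably}.
\]
\end{theo}

The function $h$ jumps by $-I$ at $x=1$. Hence $\langle h\rangle_{jj}>0$ whenever
$0<Z_{\infty,j}<1$, and $\langle h\rangle$ is positive definite on $\Omega_+$.

Different linear functions of the process can have different rates. So we fix
real matrices $H_1,H_2$ with $N$ columns, not both zero, and consider
\[
\mathbf Y_n=\begin{pmatrix}H_1(\bZ_n-\bZ_\infty)\\H_2(\bN_n-\bZ_\infty)\end{pmatrix},
\qquad H=\begin{pmatrix}H_1\\H_2W^\top\end{pmatrix},\qquad
a=\min\{\re\alpha:\alpha\ne0,\ H\Pi_\alpha\ne0\},
\]
with $\min\emptyset=\infty$. When $ca\le1/2$, let
$\Lambda=\{\alpha\in Sp(A):\re\alpha=a\}$ and let $d$ be the largest integer such
that $HJ_\alpha^d\ne0$ for some $\alpha\in\Lambda$. Set
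\[
\phi(s)=e^{-as}(1+s)^d,\qquad
\sigma_n^2=\sum_{k=1}^nr_{k-1}^2\phi(t_n-t_k)^2,\qquad
B_\alpha=\frac{(-1)^d}{d!}
\begin{pmatrix}H_1\\(1-c\alpha)^{-1}H_2W^\top\end{pmatrix}J_\alpha^d .
\]
For $H_1=H_2=I$ we have $a=1-\re\lambda^*$, and $d+1$ is the size of the largest
Jordan block with eigenvalue in $\Lambda$.

\begin{theo}\label{rates}
Let $\gamma=1$. Exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $ca>1/2$. Then
$\sqrt n\,\mathbf Y_n\to\cN\big(\mathbf 0,\big\langle\binom{H_1g}{H_2h}\big\rangle\big)$
stably.
\item[(ii)] $ca=1/2$ and $\sum_kr_k^2e^{2at_k}=\infty$. Then
$\mathbf Y_n/\sigma_n\to
\cN\big(\mathbf 0,\sum_{\alpha\in\Lambda}B_\alpha\Gamma_\infty B_\alpha^*\big)$
stably.
\item[(iii)] $\sum_kr_k^2e^{2at_k}<\infty$, which always holds if $ca<1/2$. Then
the limits $\eta_\alpha=\lim_ne^{\alpha t_n}B_\alpha\bZ_n$, $\alpha\in\Lambda$,
exist almost surely, and
\[
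e^{at_n}t_n^{-d}\,\mathbf Y_n-
\sum_{\alpha\in\Lambda}e^{-\ii t_n\im\alpha}\,\eta_\alpha
\xrightarrow{a.s.}\mathbf 0 .
\]
\end{itemize}
Almost surely on $\Omega_+$ these rates are exact. The covariance matrices in (i)
and (ii) are non-zero, and in (iii) $\eta_\alpha\neq\mathbf 0$ for every $\alpha$
with $B_\alpha\ne0$.
\end{theo}

\begin{rem}
With $H_1=H_2=I$, case (i) gives \cite[Theorems 3.3 and 3.4]{ACG19} with no error
bound on $r_n$. If $ca=1/2$ and $nr_n=c+O(1/n)$, we are in case (ii) and
$\sigma_n^2\sim c^{2d+2}(\ln n)^{2d+1}/((2d+1)n)$. This gives
\cite[Theorem 3.5]{ACG19} and the rate found in \cite{YJHB}.

Those critical statements become false if the error bound is simply dropped. Take
$ca=1/2$, $d=0$ and $r_n=(c/n)(1+b/\ln n)$ for large $n$, so that
$r_k^2e^{2at_k}\asymp(\ln k)^b/k$. For $b>-1$ we get
$\sigma_n^2\sim c^2\ln n/((1+b)n)$. For $b=-1$ we get
$\sigma_n^2\sim c^2\ln n\,\ln\ln n/n$. For $b<-1$ we are in case (iii).
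\end{rem}

\begin{rem}\label{limits}
For irreducible $W$, the complement of $\Omega_+$ is the fixation event, so the
exact rate is always known. For reducible $W$ and $\gamma=1$ we fall short of
this in two respects.

First, if $c(1-\rho_\cC)=1$ for some class, the second case of Theorem
\ref{polar}(b) determines $N_{n,j}$ only up to a factor $n^{o(1)}$. Fixation can
really fail there. Take $r_n=1/(n+2)$, $w_{1,1}=w_{1,2}=w_{2,3}=1$ and
$Z_{0,1}=0<Z_{0,2}$. Then $Z_{n,2}=Z_{0,2}/(n+1)$ and
$nN_{n,3}\sim Z_{0,2}\ln n$.

Second, when only part of the network polarizes, the limits in Theorem
\ref{rates} may vanish. At a non-polarized vertex we then have only the
non-degenerate CLT of Theorem \ref{exp}, with its random centering.
\end{rem}

\begin{example}
For the mean-field interaction $w_{h,j}=\alpha/N+(1-\alpha)\delta_{h,j}$, with
$0<\alpha\le1$ and $N\ge2$, we have $A=\alpha\hP$. If $\gamma=1$ and
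$2c\alpha<1$, then almost surely
\[
e^{\alpha t_n}(\bZ_n-Z_\infty\one)\to\eta,\qquad
e^{\alpha t_n}(\bN_n-Z_\infty\one)\to\frac{1-\alpha}{1-c\alpha}\,\eta .
\]
By Theorem \ref{tv}, $Z_\infty\one+\eta$ is absolutely continuous on $\Omega_+$.
For $\alpha=1$, the choice $H_1=0$, $H_2=I$ shows that $\bN_n$ satisfies a CLT at
rate $\sqrt n$ for every $c$.
\end{example}

\begin{example}
Place standard P\'olya urns ($\gamma=c=1$), each containing both colours, on a
directed cycle of length $N$. Then $a=1-\cos(2\pi/N)$, so \eqref{extra} fails as
soon as $N\ge7$. In that case
\[
n^a(\bN_n-Z_\infty\one)=\re\big(e^{\ii\sin(2\pi/N)\ln n}\,\eta\big)+o(1)
\quad\text{a.s.}
\]
for a complex random vector $\eta$. We have $\eta\ne\mathbf 0$ almost surely,
since $P(\Omega_+)=1$ by Corollary \ref{irr}.
\end{example}

\subsection{A statistical application}
Let $W$ be irreducible, $\gamma>1/2$ and $\widetilde N_n=\pi^\top\bN_n$. Since
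$\pi^\top\hP=0$, Theorems \ref{sub} and \ref{rates}(i) give
$n^{\gamma-1/2}(\widetilde N_n-Z_\infty)\to\cN(0,s^2Z_\infty(1-Z_\infty))$ stably,
where
\[
s^2=\frac{2c^2\|\pi\|^2}{(2\gamma-1)(3-2\gamma)}\quad(\gamma<1),\qquad
s^2=\big(c^2+(c-1)^2\big)\|\pi\|^2\quad(\gamma=1).
\]
No knowledge of $\lambda^*$ is needed. On the polarization event,
$\widetilde N_n-Z_\infty=O(1/n)$ by Corollary \ref{irr}. Hence, if $z_\theta$ is
the standard normal quantile of order $1-\theta/2$, the interval
\[
\widetilde N_n\pm\Big(z_\theta\,s\,n^{1/2-\gamma}
\sqrt{\widetilde N_n(1-\widetilde N_n)}+\frac{\ln n}n\Big)
\]
contains $Z_\infty$ with probability tending to $1-\theta P(0<Z_\infty<1)$. Its
asymptotic level is therefore at least $1-\theta$, without conditioning on the
absence of polarization.

\section{Proofs}\label{proofs}

\subsection{Preliminary relations and results}

Let $\mathbf q_n=W^\top\bZ_n$, $\Delta\bM_{n+1}=\mathbf X_{n+1}-\mathbf q_n$ and
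$\bM_n=\sum_{k\le n}\Delta\bM_k$. The martingale increment $\Delta\bM_{n+1}$ is
bounded and has conditional covariance $\Gamma(\mathbf q_n)$. The matrices
$\Phi_{k,n}=\prod_{l=k}^{n-1}(I-r_lA)$ are stochastic, and
\begin{equation}\label{lin}
\bZ_n=\Phi_{m,n}\bZ_m+\sum_{k=m+1}^nr_{k-1}\Phi_{k,n}\Delta\bM_k,\qquad
\bN_n=\frac1n\sum_{m=0}^{n-1}W^\top\bZ_m+\frac{\bM_n}n .
\end{equation}
On the range of $\hP$, choose a Jordan basis in which the off-diagonal entries of
$A$ are small. In the corresponding maximum norm, $I-rA$ has norm at most
$1-\delta r$ for some $\delta>0$ and all small $r$. Therefore
\begin{equation}\label{contr}
\|\Phi_{k,n}\hP\|\le Ce^{-\delta(t_n-t_k)},\qquad0\le k\le n .
\end{equation}

If $\gamma<1$, then $t_m-t_k\ge\kappa(m^{1-\gamma}-k^{1-\gamma})-C$ for $m\ge k$.
So, for every $\epsilon>0$,
\begin{equation}\label{sum}
\sum_{m\ge k}e^{-\epsilon(t_m-t_k)}\le C_\epsilon k^\gamma,\qquad k\ge1 .
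\end{equation}
If $\gamma=1$, then for every $\epsilon>0$
\begin{equation}\label{potter}
C_\epsilon^{-1}(n/k)^{c-\epsilon}\le e^{t_n-t_k}\le C_\epsilon(n/k)^{c+\epsilon},
\qquad1\le k\le n,
\end{equation}
and $t_n-t_k-c\ln(n/k)\to0$ when $k\to\infty$ with $k/n$ bounded away from $0$
and $\infty$.

If $\gamma>1/2$, put $R_n=\sum_{k\ge n}r_k^2\asymp n^{1-2\gamma}$. Fix $m_0\ge1$
such that $r_k>0$ and $I-r_kA$ is invertible for $k\ge m_0$. For $n\ge m_0$ define
\[
K_n=\prod_{k\ge n}e^{-r_kA}(I-r_kA)^{-1},\qquad \Phi_n=e^{-t_nA}K_n .
\]
These matrices are functions of $A$. We have $K_n^{\pm1}=I+O(R_n)$,
$\Phi_n\Pi=\Pi$ and $\Phi_{k,n}=\Phi_n\Phi_k^{-1}$. Thus
$(\Phi_n^{-1}\bZ_n)_{n\ge m_0}$ is a martingale with increments
$r_{n-1}\Phi_n^{-1}\Delta\bM_n$.

For a class $\cC$, let $\pi$ be a positive probability vector on $\cC$ with
$\sum_{l\in\cC}w_{h,l}\pi_l=\rho_\cC\pi_h$ for $h\in\cC$. Put $\pi_*=\min_l\pi_l$
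and $z_n=\sum_{l\in\cC}\pi_lZ_{n,l}$. Then
\begin{equation}\label{class}
z_{n+1}=(1-r_n)z_n+r_n\sum_{l\in\cC}\pi_lX_{n+1,l},\qquad
\sum_{l\in\cC}\pi_lq_{n,l}=\rho_\cC z_n+\iota_n ,
\end{equation}
where $\iota_n\ge0$ is a linear combination of the $Z_{n,h}$ with $h\notin\cC$
having an edge into $\cC$. If $\cC$ is leading, then $\iota_n=0$ and $(z_n)$ is a
martingale. By concavity,
\begin{equation}\label{var}
E[(z_{n+1}-z_n)^2\mid\cF_n]=r_n^2\sum_{l\in\cC}\pi_l^2q_{n,l}(1-q_{n,l})
\le r_n^2z_n(1-z_n).
\end{equation}

\subsection{Proof of Theorem \ref{first} (almost sure convergence)}

The bounded martingale $\Pi\bZ_n$ converges to some $\bZ_\infty$ in the range of
$\Pi$. We have $\sum_{k\le n}r_{k-1}e^{-2\delta(t_n-t_k)}\le C$ and
$t_n-t_{\lfloor\sqrt n\rfloor}\ge\kappa\ln n-C$. Splitting at $k=\sqrt n$, we get
$\sum_{k\le n}r_{k-1}^2e^{-2\delta(t_n-t_k)}=O(n^{-\kappa})$. By \eqref{lin},
\eqref{contr}, Azuma's inequality and the Borel--Cantelli lemma,
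$\hP\bZ_n\to\mathbf 0$ almost surely. The same bound gives
\begin{equation}\label{L1}
E\|\hP\bZ_n\|=O(n^{-\kappa}).
\end{equation}
So $\bZ_n\to\bZ_\infty$, and $\bN_n\to\bZ_\infty$ because $\bM_n/n\to\mathbf 0$.

On a leading class, $\bZ_\infty$ is constant and equal to $z_\infty=\lim_nz_n$.
The conditional variances \eqref{var} of the bounded martingale $(z_n)$ have a
finite sum, and $q_{n,l}\to z_\infty$. If $\gamma\le1/2$, then $\sum r_n^2=\infty$,
which forces $z_\infty(1-z_\infty)=0$. \qed

\subsection{Two lemmas on linear transforms of the martingale}

\begin{lem}\label{clt}
Let $G_{n,k}$, $k\ge1$, be deterministic real $q\times N$ matrices with
$\sup_n\sum_k\|G_{n,k}\|^2<\infty$ and $\sup_k\|G_{n,k}\|\to0$. Suppose that
$\sum_kG_{n,k}DG_{n,k}^\top\to\Sigma(D)$ for every diagonal $D$. Then
\[
\sum_kG_{n,k}\Delta\bM_k\longrightarrow\cN(\mathbf 0,\Sigma(\Gamma_\infty))
\quad\text{stably}.
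\]
The hypotheses hold, with $\Sigma(\Gamma_\infty)=\langle G\rangle$, if the
\emph{profiles} $x\mapsto\sqrt n\,G_{n,\lceil nx\rceil}$ converge to $G$ in
$L^2(0,\infty)$.
\end{lem}

\begin{proof}
Since $\Gamma(\mathbf q_k)\to\Gamma_\infty$, we have
$\sum_kG_{n,k}\Gamma(\mathbf q_{k-1})G_{n,k}^\top\to\Sigma(\Gamma_\infty)$ almost
surely. Replacing $\Gamma(\mathbf q_{k-1})$ by $\Delta\bM_k\Delta\bM_k^\top$ adds
a martingale sum with second moment $O(\sum_k\|G_{n,k}\|^4)=o(1)$. Truncate at an
increasing sequence $k_n$ with $\sum_{k>k_n}\|G_{n,k}\|^2\to0$, and apply Theorem
\ref{CP}. For the last claim, $\|G_{n,k}\|^2$ is the integral of the squared norm
of the profile over an interval of length $1/n$, and these squared norms are
uniformly integrable.
\end{proof}

\begin{lem}\label{path}
Let $\gamma=1$, $0<c\theta<1$ and $\alpha\in Sp(A)$. Almost surely on the event
$\mathcal E_\theta=\{\sum_kr_k^2e^{2\theta t_k}\tr\Gamma(\mathbf q_k)<\infty\}$,
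the following hold.
\begin{itemize}
\item[(a)] If $\re\alpha>\theta$, then $\Pi_\alpha\bZ_n=o(e^{-\theta t_n})$.
\item[(b)] If $\re\alpha<\theta$, then
$\xi_\alpha=\lim_n\Phi_n^{-1}\Pi_\alpha\bZ_n$ exists and
$\Pi_\alpha\bZ_n=e^{-t_nA}\xi_\alpha+o(e^{-\theta t_n})$.
\item[(c)] If $\re\alpha=\theta$, and $H$ is any matrix and $d\geq 0$ any integer
with $HJ_\alpha^{d+1}=0$, then $e^{\alpha t_n}t_n^{-d}H\Pi_\alpha\bZ_n$ and
$\frac{(-1)^d}{d!}e^{\alpha t_n}HJ_\alpha^d\bZ_n$ converge to the same limit.
\end{itemize}
\end{lem}

\begin{proof}
Put $y_{m_0}=K_{m_0}^{-1}\bZ_{m_0}$ and $y_k=r_{k-1}K_k^{-1}\Delta\bM_k$ for
$k>m_0$. Then $\bZ_n=K_n\sum_{k=m_0}^ne^{-(t_n-t_k)A}y_k$. Let $\beta=\im\alpha$,
$b=\re\alpha-\theta$ and $\chi_k=e^{(\theta+\ii\beta)t_k}y_k$. On
$\mathcal E_\theta$ the martingale $\sum\chi_k$ has finite predictable quadratic
variation, so it converges. By \eqref{jordan},
\[
e^{(\theta+\ii\beta)t_n}e^{-(t_n-t_k)A}\Pi_\alpha y_k
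=\sum_{l\ge0}\frac{J_\alpha^l}{l!}f_l(t_k-t_n)\chi_k,\qquad f_l(u)=u^le^{bu}.
\]
We apply Lemma \ref{abel} to each $l$.

If $b>0$, then $f_l$ has bounded variation on $(-\infty,0]$ and vanishes at
$-\infty$. So the sum over $k\le n$ tends to zero, which is (a).

If $b<0$, then $f_l$ has bounded variation on $[0,\infty)$. So the sum over $k>n$
converges, and it tends to zero as $n\to\infty$. Hence $\xi_\alpha$ exists and
$\Pi_\alpha\bZ_n=\Phi_n\xi_\alpha+o(e^{-\theta t_n})$. Since
$\Phi_n-e^{-t_nA}=O(1/n)=o(e^{-\theta t_n})$, we get (b).

If $b=0$, only the terms $l\le d$ survive multiplication by $H$. For these, the
weights $t_n^{-d}(t_k-t_n)^l1_{\{k\le n\}}$ have bounded variation and tend to
$(-1)^d1_{\{l=d\}}$. So the first sequence in (c) tends to
$\frac{(-1)^d}{d!}HJ_\alpha^d\sum_k\chi_k$. The same statement for the pair
$(HJ_\alpha^d,0)$ in place of $(H,d)$ gives the limit of the second.
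\end{proof}

\subsection{Proof of Theorem \ref{polar} (polarized vertices)}

\emph{First step: leading classes.} Let $\cC$ be leading, and let $F$ be the
event that $X_{n,l}=0$ for all $l\in\cC$ and all large $n$. We show that $F$
holds almost surely on $\{z_\infty=0\}$.

If $\gamma>1/2$, then $E[z_\infty^2\mid\cF_n]\le z_n^2+R_nz_n$ by \eqref{var}. The
Cauchy--Schwarz inequality gives $P(z_\infty>0\mid\cF_n)\ge z_n/(z_n+R_n)$. By
L\'evy's zero-one law,
\begin{equation}\label{small}
z_n/R_n\to0\quad\text{a.s. on }\{z_\infty=0\}.
\end{equation}
Suppose $\gamma=1$. If $X_{n,l}=1$ for some $l\in\cC$ and $n$ is large, then
$z_n\ge\pi_*r_{n-1}\ge\kappa R_n$. So \eqref{small} implies $F$.

Now suppose $\gamma<1$. In the rest of this step, set $R_n=1$ if $\gamma\le1/2$,
so that \eqref{small} holds in all cases. Put $U_n=\sqrt{z_n/R_n}$ and
$u_n=r_n^2/R_n$. Then $\sum u_n=\infty$, and $\sqrt{R_n/R_{n+1}}\le1+u_n$ for
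large $n$. Let $\kappa_0=\pi_*/48$, and suppose that $n$ is large and
\begin{equation}\label{zone}
r_n\le z_n\le\pi_*/2,\qquad U_n\le\kappa_0/2 .
\end{equation}
Then $q_{n,l}\le z_n/\pi_*\le1/2$, so the variance in \eqref{var} is at least
$\pi_*r_n^2z_n/2$. Also $|z_{n+1}-z_n|\le r_n\le z_n$. Since
$\sqrt{1+x}\le1+x/2-x^2/24$ for $|x|\le1$, we obtain
$E[\sqrt{z_{n+1}}\mid\cF_n]\le\sqrt{z_n}\,(1-\kappa_0r_n^2/z_n)$. Therefore
\[
E[U_{n+1}\mid\cF_n]\le U_n(1+u_n)\Big(1-\frac{\kappa_0u_n}{U_n^2}\Big)
\le U_n-u_n\Big(\frac{\kappa_0}{U_n}-U_n\Big)\le U_n-u_n .
\]
For large $m$, let $\tau$ be the first $n\ge m$ at which \eqref{zone} fails. Then
$U_{n\wedge\tau}+\sum_{m\le k<n\wedge\tau}u_k$ is a non-negative supermartingale,
so $\tau<\infty$ almost surely. On $\{z_\infty=0\}$ the two upper bounds in
\eqref{zone} hold eventually, by \eqref{small}. Hence $z_n<r_n$ infinitely often
on this event.

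As long as no action $1$ occurs in $\cC$ after time $n$, we have
$q_{k,l}=p_{n,k}q_{n,l}$. So, at any large $n$ with $z_n<r_n$, \eqref{sum} gives
\begin{equation}\label{noones}
P(F\mid\cF_n)\ge\prod_{k\ge n}\prod_{l\in\cC}(1-p_{n,k}q_{n,l})
\ge\exp(-Cz_nn^\gamma)\ge\kappa .
\end{equation}
Since $P(F\mid\cF_n)\to1_F$, the event $F$ holds almost surely on
$\{z_\infty=0\}$.

\medskip
\emph{Second step: the other vertices when $\gamma<1$.} Let $D$ be the set of
vertices from which a path of positive length leads to $j$. No edge enters $D$
from outside, so $D$ is a union of classes and carries a system of the form
\eqref{model}. On $\{Z_{\infty,j}=0\}$, the vector
$\bZ_\infty=W^\top\bZ_\infty$ vanishes on $D$. By Theorem \ref{BC}, $j$ fixates as
soon as $\sum_nZ_{n,h}<\infty$ for all $h\in D$.

Let $\cC\subset D$ be a class and $k\ge0$ an integer with
$\lim_n(1-\rho_\cC)nr_n>k+1$. By \eqref{class}, for large $n$,
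\[
E[(n+1)^{k+1}z_{n+1}\mid\cF_n]\le n^{k+1}z_n-\kappa n^kz_n+Cn^{k+1}r_n\iota_n .
\]
By Theorem \ref{RS}, almost surely
\begin{equation}\label{implies}
\sum_nn^{k+1}r_n\iota_n<\infty\quad\Longrightarrow\quad\sum_nn^kz_n<\infty .
\end{equation}
If $\gamma<1$, this applies to every non-leading class and every $k$. The leading
classes in $D$ satisfy $z_n=O(p_n)$ by the first step. By induction along the
partial order of the classes, $\sum_nn^kz_n<\infty$ for every $k$ and every class
in $D$. This completes the proof of (a).

\medskip
\emph{Third step: the alternative in (b).} Let $\gamma=1$. In this step all
vectors and matrices are restricted to $D$, and we work on
$\{\bZ_\infty=\mathbf 0\}$. Let
$\theta_*=\sup\{\theta\ge0:\bZ_n=O(e^{-\theta t_n})\}$. If $c\theta_*\ge1$, then
\begin{equation}\label{fast}
\bZ_n=O(n^{-1+\epsilon})\quad\text{for every }\epsilon>0,
\end{equation}
and Theorem \ref{BC} gives $nN_{n,j}=O(n^\epsilon)$.

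Otherwise, choose a rational $\theta$ with $c\theta_*<c\theta<(1+c\theta_*)/2$
which is not the real part of an eigenvalue. Since
$\tr\Gamma(\mathbf q_k)\le C\|\bZ_k\|\le k^{-c\theta_*+o(1)}$, the event
$\mathcal E_\theta$ occurs. Lemma \ref{path} gives
$\bZ_n=e^{-t_nA}\xi'+o(e^{-\theta t_n})$ with
$\xi'=\sum_{\re\alpha<\theta}\xi_\alpha$. Here $\xi_0=\bZ_\infty=\mathbf 0$, and
$\xi'\ne\mathbf 0$ because $\theta>\theta_*$. Taking the leading terms in
\eqref{jordan}, we find $a\in(0,\theta)$ and $d\ge0$ such that
\[
\bZ_n=e^{-at_n}t_n^d\big(\psi(t_n)+o(1)\big),\qquad
\psi(t)=\sum_{\re\alpha=a}e^{-\ii t\im\alpha}\psi_\alpha ,
\]
where $A\psi_\alpha=\alpha\psi_\alpha$ and the $\psi_\alpha$ are not all zero.

The function $\psi$ is real and almost periodic, $\bZ_n\ge\mathbf 0$, and
$t_{n+1}-t_n\to0$. Hence $\psi(t)\ge\mathbf 0$ for all $t$. Its Fourier
coefficients are then bounded entrywise by its mean, that is
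$|\psi_\alpha|\le\psi_a$. In particular $\psi_a\ne\mathbf 0$ and $a\in Sp(A)$.
Suppose $\psi_\alpha\ne\mathbf 0$, and let $l$ maximize
$|\psi_{\alpha,l}|/\psi_{a,l}$ over the support of $\psi_a$, with maximum $\mu>0$.
Then
\[
|1-\alpha|\,|\psi_{\alpha,l}|=|[W^\top\psi_\alpha]_l|\le\mu[W^\top\psi_a]_l
=(1-a)|\psi_{\alpha,l}| ,
\]
which forces $\alpha=a$. So $\psi\equiv\psi_a$.

Since $W^\top\psi_a=(1-a)\psi_a$, positivity of an entry of $\psi_a$ propagates
along the edges within $D$. By the definition of $D$, it follows that
$\eta'=\sum_{h\in D}w_{h,j}\psi_{a,h}>0$. Thus
$q_{n,j}\sim\eta'e^{-at_n}t_n^d$. Lemma \ref{aver} and Theorem \ref{BC} give the
first case of (b), with $\eta=\eta'/(1-ca)$.

\medskip
\emph{Fourth step: fixation under \eqref{fast}.} Assume that no class has
$c(1-\rho_\cC)=1$. We show by induction that $\sum_nz_n<\infty$ for every class
$\cC\subset D$. Put $a_\cC=1-\rho_\cC$. If $ca_\cC>1$, use \eqref{implies} with
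$k=0$.

If $ca_\cC<1$, choose $b<1$ and $\epsilon>0$ with $\epsilon c<1$ and
$ca_\cC+\epsilon c^2<b$. For $0\le\vartheta\le1/r_n$, conditional independence,
\eqref{class} and the inequality $1-e^{-x}\ge x(1-x)$ give
\[
E[e^{-\vartheta z_{n+1}}\mid\cF_n]
\le\exp\Big(-\vartheta(1-r_n)z_n
-\vartheta r_n(1-\vartheta r_n)\sum_{l\in\cC}\pi_lq_{n,l}\Big)
\le e^{-\vartheta(1-a_\cC r_n-\vartheta r_n^2)z_n}.
\]
For large $m$, set $\vartheta_n=\epsilon m(n/m)^b\le\epsilon n$ for $n\ge m$. Then
$\vartheta_{n+1}r_n\le1$ and
$\vartheta_n/\vartheta_{n+1}\le1-a_\cC r_n-\vartheta_{n+1}r_n^2$. So
$(e^{-\vartheta_nz_n})_{n\ge m}$ is a supermartingale, and
$P(n^bz_n\to0\mid\cF_m)\le e^{-\epsilon mz_m}$. By L\'evy's zero-one law,
$mz_m\to0$ almost surely on the event \eqref{fast}. As in the first step, only
finitely many actions $1$ occur in $\cC$.

If $\rho_\cC>0$, Theorem \ref{BC} and \eqref{class} now give $\sum_nz_n<\infty$.
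If $\rho_\cC=0$, then $c<1$. In this case $z_n\ge p_{m,n}z_m=n^{-c+o(1)}z_m$ is
compatible with \eqref{fast} only if $z_m=0$ for all $m$. \qed

\subsection{Proof of Theorem \ref{tv} (conditional CLT in total variation)}

For $k\ge m_0$, put $\xi_k=L\Phi_k^{-1}\bZ_k$ and
$b_k=r_kL\Phi_{k+1}^{-1}=r_kLe^{t_kA}(I+o(1))$. Then
$\xi_{k+1}-\xi_k=b_k\Delta\bM_{k+1}$, so $(\xi_k)$ is a martingale bounded in
$L^2$. Since $e^{-tA}$ is stochastic,
$\|Le^{t_nA}\|^2R_n\le C\sum_{k\ge n}r_k^2\|Le^{t_kA}\|^2\to0$. Hence
$Le^{t_nA}\bZ_n-\xi_n\to\mathbf 0$. So $\xi^L$ exists and
$\xi_n=E[\xi^L\mid\cF_n]$.

For a diagonal matrix $D$, let $S_k(D)=\sum_{l\ge k}b_lDb_l^\top$. Put
$D_k=\Gamma(\Pi\bZ_k)$ and $\Sigma_k=S_k(D_k)$. For $k\le l\le2k$ we have
$b_k=(r_k/r_l)\,b_l\Phi_{k+1,l+1}$, whence $b_kb_k^\top\le Cb_lb_l^\top$. Summing
over $l$,
\begin{equation}\label{spread}
S_k(I)\ge\kappa k\,b_kb_k^\top>0 .
\end{equation}
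Fix $\epsilon>0$ and a continuous $f:\mathbb R^q\to[-1,1]$. Let
$U_k=\int f\,d\cN(\xi_k,\Sigma_k)$, so that $U_k\to f(\xi^L)$ almost surely. The
constants below depend on $\epsilon$ but not on $f$.

\medskip
\emph{First step: a one-step estimate.} Suppose that $D_k\ge\epsilon I$, and let
$\Theta=\Sigma_k^{-1/2}$. By \eqref{spread}, $\|\Theta b_k\|^2\le C/k$. Moreover
$\|\Theta S_{k+1}(D)\Theta\|\le\|D\|/\epsilon$ for every diagonal $D$. Define
\[
x=\Theta b_k\Delta\bM_{k+1},\qquad
Q=\Theta(\Sigma_{k+1}-\Sigma_k)\Theta
=-\Theta b_kD_kb_k^\top\Theta+\Theta S_{k+1}(D_{k+1}-D_k)\Theta .
\]
Then $\|x\|\le Ck^{-1/2}$ and $\|Q\|\le Ck^{-\gamma}$. We have $U_{k+1}=\Xi(x,Q)$
and $U_k=\Xi(0,0)$, where
\[
\Xi(x,Q)=\int f(\xi_k+\Theta^{-1}y)\,\cN(x,I+Q)(dy).
\]
Differentiating the Gaussian density shows that, on $\{\|x\|\le1,\|Q\|\le1/2\}$,
the derivatives of $\Xi$ up to order three are bounded by a constant depending
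only on $q$. It also shows that $\partial_Q\Xi=\frac12\nabla_x^2\Xi$. So, for
large $k$, Taylor's formula gives
\[
U_{k+1}-U_k=\nabla_x\Xi(0,0)\cdot x
+\tfrac12\tr\big[\nabla_x^2\Xi(0,0)(xx^\top+Q)\big]
+O(\|x\|^3+\|x\|\|Q\|+\|Q\|^2).
\]
The remainder is $O(k^{-1/2-\gamma})$, and $E[x\mid\cF_k]=0$. Furthermore,
\[
E[xx^\top+Q\mid\cF_k]=\Theta b_k(\Gamma(\mathbf q_k)-D_k)b_k^\top\Theta
+\Theta S_{k+1}\big(E[D_{k+1}-D_k\mid\cF_k]\big)\Theta .
\]
The first term is $O(\|\hP\bZ_k\|/k)$, because
$\mathbf q_k-\Pi\bZ_k=W^\top\hP\bZ_k$. The second is $O(r_k^2)$, because $\Gamma$
is quadratic and $\Pi\bZ_k$ is a martingale with increments $O(r_k)$. Thus, on
$\{D_k\ge\epsilon I\}$,
\[
|E[U_{k+1}-U_k\mid\cF_k]|\le Ce_k,\qquad e_k=k^{-1/2-\gamma}+\|\hP\bZ_k\|/k .
\]
By \eqref{L1}, $\sum_kE[e_k]<\infty$.

\medskip
\emph{Second step: summation.} Let $\tau_n$ be the first $k\ge n$ at which
$D_k\ge\epsilon I$ fails. Summing up to $\tau_n$ gives, for large $n$,
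\[
|E[f(\xi^L)\mid\cF_n]-U_n|\le2P(\tau_n<\infty\mid\cF_n)
+C\sum_{k\ge n}E[e_k\mid\cF_n].
\]
Take the supremum over a countable dense subset of the unit ball of
$C_0(\mathbb R^q)$. The right side then bounds the total variation distance
between the conditional law of $\xi^L$ and $\cN(\xi_n,\Sigma_n)$.

The last sum is a non-negative supermartingale whose mean tends to zero, so it
tends to zero almost surely. For $n\ge m$ we have
$P(\tau_n<\infty\mid\cF_n)\le P(\tau_m<\infty\mid\cF_n)\to1_{\{\tau_m<\infty\}}$,
and on $\{\Gamma_\infty>\epsilon I\}$ some $\tau_m$ is infinite. Letting
$\epsilon\downarrow0$, the distance tends to zero almost surely on $\Omega_+$. On
that event, the covariance in the statement lies between $(1-o(1))\Sigma_n$ and
$(1+o(1))\Sigma_n$. So it may replace $\Sigma_n$.

Finally, let $B$ be Lebesgue-null. Then $P(\xi^L\in B\mid\cF_n)$ tends to $0$ on
$\Omega_+$, and it also tends to $1_{\{\xi^L\in B\}}$. This proves absolute
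continuity. \qed

\medskip
\emph{Proof of Corollary \ref{irr}.} Part (i) follows from Theorems \ref{first}
and \ref{polar}(a). Part (iii) is Theorem \ref{tv} with $L=\pi^\top$, and is
trivial if $\gamma\le1/2$.

For (ii), the case $\gamma\le1/2$ is in Theorem \ref{first}. If $\gamma>1/2$,
then \eqref{var} gives
$E[Z_\infty(1-Z_\infty)]\ge E[z_0(1-z_0)]\prod_n(1-r_n^2)>0$. If $\sum p_n=\infty$,
then $\sum z_n\ge z_0\sum p_n=\infty$. So fixation at $0$, and by symmetry at $1$,
has probability zero by Theorem \ref{BC}.

Suppose that $\sum p_n<\infty$. The set $\{l:Z_{n,l}<1\}$ is non-empty and
non-decreasing in $n$. By irreducibility, it grows with positive probability at
every step with $r_n>0$, until it equals $V$. At such a time the product in
\eqref{noones} is positive. \qed

\subsection{Proof of Theorem \ref{sub} (CLT in the case $\gamma<1$)}

We compute the coefficients of each component and apply Lemma \ref{clt}.

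\medskip
\emph{First step: $\hP\bN_n$.} By \eqref{lin}, \eqref{contr} and \eqref{sum},
\[
\hP\bN_n=O(1/n)+\frac1n\sum_{k=1}^n(\hP+W^\top S_{k,n})\Delta\bM_k,\qquad
S_{k,n}=r_{k-1}\sum_{m=k}^{n-1}\Phi_{k,m}\hP ,
\]
and the $S_{k,n}$ are bounded. Telescoping gives
$\sum_{m=k}^{n-1}r_m\Phi_{k,m}\hP=A^\#(I-\Phi_{k,n})$. This differs from $S_{k,n}$
by at most $C\sum_{m\ge k}|r_{k-1}-r_m|e^{-\delta(t_m-t_k)}$.

This error tends to zero as $k\to\infty$. Indeed, by \eqref{sum}, the terms with
$m\le(1+\epsilon)k$ contribute $O(\epsilon)$. The others contribute $o(1)$,
because $e^{-\delta(t_m-t_k)/2}\to0$ uniformly in that range. Hence
$S_{\lceil nx\rceil,n}\to A^\#$ for $0<x<1$. Since $\hP+W^\top A^\#=A^\#$, the
profile of $\sqrt n\,\hP\bN_n$ converges in $L^2$ to $1_{\{x<1\}}A^\#$.

\medskip
\emph{Second step: the $\Pi$-components for $\gamma>1/2$.} By \eqref{lin},
\[
\Pi\bZ_n-\bZ_\infty=-\sum_{k>n}r_{k-1}\Pi\Delta\bM_k,\qquad
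\Pi\bN_n-\bZ_\infty=\sum_{k\ge1}
\Big(\frac{1_{\{k\le n\}}}n-r_{k-1}\min\Big(\frac kn,1\Big)\Big)\Pi\Delta\bM_k .
\]
After multiplication by $n^{\gamma-1/2}$, the profiles are dominated by
$C\min(1,x^{-\gamma})\in L^2$. They converge almost everywhere to the last two
blocks of $g_\gamma$.

\medskip
\emph{Third step: $\hP\bZ_n$.} Up to a term tending to zero,
$r_n^{-1/2}\hP\bZ_n=\sum_{k\le n}G'_{n,k}\Delta\bM_k$ with
$G'_{n,k}=r_n^{-1/2}r_{k-1}\Phi_{k,n}\hP$. For $s>0$, put
$k=n-\lfloor s/r_n\rfloor$ and $\mathcal G_n(s)=(r_{k-1}/r_n)\Phi_{k,n}\hP$, with
$\mathcal G_n(s)=0$ if $k<1$. Then
\[
\sum_kG'_{n,k}D(G'_{n,k})^\top=\int_0^\infty\mathcal G_n(s)D\mathcal G_n(s)^\top ds .
\]
For fixed $s$ we have $k/n\to1$ and $t_n-t_k\to s$, so
$\mathcal G_n(s)\to e^{-sA}\hP$. Since $lr_l\to\infty$, we have
$r_{k-1}/r_n\le C(n/k)^\gamma\le Ce^{\delta(t_n-t_k)/2}$. Also
$t_n-t_k\ge\kappa s-C$. Hence $\|\mathcal G_n(s)\|\le Ce^{-\kappa s}$, the limit
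covariance is $S$, and $\sup_k\|G'_{n,k}\|\to0$.

\medskip
\emph{Fourth step: conclusion.} Let $G_{n,k}$ be the coefficients from the first
two steps (from the first only, if $\gamma\le1/2$). For each $\epsilon>0$ we have
$\sum_{k\le(1-\epsilon)n}\|G'_{n,k}\|^2\to0$, because $nr_n\to\infty$. Also
$\limsup_n\sum_{(1-\epsilon)n<k\le n}\|G_{n,k}\|^2=O(\epsilon)$. By the
Cauchy--Schwarz inequality, the cross covariances vanish. Lemma \ref{clt} now
gives (ii). For every $\gamma<1$, it also gives the joint convergence of
$(r_n^{-1/2}\hP\bZ_n,\sqrt n\,\hP\bN_n)$.

If $\gamma\le1/2$, all the leading vertices fixate, by Theorems \ref{first} and
\ref{polar}(a). So $\Pi\bZ_n-\bZ_\infty=O(p_n)$ and $\Pi\bN_n-\bZ_\infty=O(1/n)$
almost surely, and (i) follows. \qed

\subsection{Proof of Theorem \ref{exp} (expansion in the case $\gamma=1$)}

By \eqref{jordan} and \eqref{potter}, there is $\epsilon\in(0,1/2)$ such that
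\[
\|\Phi_n\Phi_k^{-1}\Pi_f\|\le C(k/n)^{1/2+\epsilon}\ \ (m_0\le k\le n),\qquad
\|\Phi_n\Phi_k^{-1}\Pi_s\|\le C(k/n)^{1/2-\epsilon}\ \ (k>n\ge m_0).
\]
In particular, the martingale $\Phi_n^{-1}\Pi_s\bZ_n$ is bounded in $L^2$. Its
limit is $\xi$, because $K_n\to I$, and $\Pi\xi=\bZ_\infty$. Since
$\Phi_n-e^{-t_nA}=O(1/n)$, relation \eqref{lin} gives
\[
\bZ_n-\zeta_n=\sum_{k>m_0}g_{n,k}\Delta\bM_k+O(n^{-1/2-\epsilon}),\qquad
g_{n,k}=r_{k-1}\Phi_n\Phi_k^{-1}\big(1_{\{k\le n\}}\Pi_f-1_{\{k>n\}}\Pi_s\big),
\]
where the constant in the remainder is random. Set $g_{n,k}=0$ for $k\le m_0$.

The function $\omega(x)=x^{-1/2}\min(x,1/x)^\epsilon$ is decreasing and belongs to
$L^2$, and $\|ng_{n,k}\|\le C\omega(k/n)$. Moreover
$ng_{n,\lceil nx\rceil}\to g(x)$ for $x\ne1$. So the profile of
$\sqrt n(\bZ_n-\zeta_n)$ converges to $g$ in $L^2$.

By \eqref{lin}, the second component in the statement equals
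$n^{-1/2}(\bM_n+W^\top\sum_{m<n}(\bZ_m-\zeta_m))$. Up to a term tending to zero,
it has the profile
\[
1_{\{x\le1\}}I+W^\top\int_{m_0/n}^1n\,g_{\lfloor ny\rfloor,\lceil nx\rceil}\,dy .
\]
The integrand tends to $y^{-1}g(x/y)$ for $x\ne y$. It is bounded by
$Cy^{-1}\omega(x/y)$, whose $L^2(dx)$-norm $Cy^{-1/2}$ is integrable on $(0,1)$.
By Minkowski's inequality and dominated convergence, the profile converges in
$L^2$ to $1_{\{x<1\}}I+W^\top\int_0^1y^{-1}g(x/y)\,dy=h(x)$. Lemma \ref{clt}
concludes the proof. \qed

\subsection{Proof of Theorem \ref{rates} (exact rates in the case $\gamma=1$)}

By \eqref{potter}, $r_k^2e^{2at_k}=k^{2ca-2+o(1)}$ when $a<\infty$. So the three
cases are exclusive and exhaustive.

\medskip
\emph{Case (i).} Here $H\Pi_\alpha=0$ for all $\alpha\ne0$ with
$c\re\alpha\le1/2$. Hence $H\zeta_n=H\bZ_\infty$, and the claim follows from
Theorem \ref{exp}. At $x=1$ the function $\binom{H_1g}{H_2h}$ jumps by
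$-\binom{cH_1}{H_2}\ne0$. So the covariance is non-zero on $\Omega_+$.

\medskip
\emph{Case (ii).} By \eqref{jordan} and the definition of $(a,d)$, as
$s\to\infty$,
\[
He^{-sA}\hP=\phi(s)\Big(\sum_{\alpha\in\Lambda}e^{-\ii s\im\alpha}
\frac{(-1)^d}{d!}HJ_\alpha^d+o(1)\Big).
\]
We have $E\|\Pi\bZ_m-\bZ_\infty\|=O(m^{-1/2})$ and $E\|\bM_n\|=O(\sqrt n)$. So
\eqref{lin} gives
\[
\mathbf Y_n=T_{m_0,n}\bZ_{m_0}+\sum_{k=m_0+1}^nr_{k-1}T_{k,n}\Delta\bM_k
+\varrho_n,\qquad
T_{k,n}=\begin{pmatrix}H_1\Phi_{k,n}\hP\\
\frac1n\sum_{m=k}^{n-1}H_2W^\top\Phi_{k,m}\hP\end{pmatrix},
\]
with $E\|\varrho_n\|=O(n^{-1/2})$. Now
$\Phi_{k,m}\hP=e^{-(t_m-t_k)A}\hP\,(I+O(1/k))$. With $s=t_n-t_k$, Lemma \ref{aver}
therefore yields $\|T_{k,n}\|\le C\phi(s)$ and
\[
T_{k,n}=\phi(s)\big(\Psi(s)+o(1)\big)\quad\text{as }k,s\to\infty,\qquad
\Psi(s)=\sum_{\alpha\in\Lambda}e^{-\ii s\im\alpha}B_\alpha .
\]
By Lemma \ref{weights}(a), $T_{m_0,n}\bZ_{m_0}$ and $\varrho_n$ are negligible with
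respect to $\sigma_n$.

Let $G_{n,k}=r_{k-1}T_{k,n}/\sigma_n$ for $m_0<k\le n$, and let $\mu_{n,k}$ be the
weights of Lemma \ref{weights}. Then $\|G_{n,k}\|^2\le C\mu_{n,k}$. The matrix
$\Psi$ is real, so parts (b) and (c) of that lemma give
\[
\sum_kG_{n,k}DG_{n,k}^\top
=\sum_k\mu_{n,k}\Psi(t_n-t_k)D\Psi(t_n-t_k)^*+o(1)
\longrightarrow\sum_{\alpha\in\Lambda}B_\alpha DB_\alpha^* .
\]
So Lemma \ref{clt} applies. The covariance is non-zero on $\Omega_+$, because
some $B_\alpha$ is non-zero.

\medskip
\emph{Case (iii).} Now $\mathcal E_a$ is the whole space. Apply Lemma \ref{path}
with $\theta=a$, noting that $\xi_0=\bZ_\infty$ and that $H\Pi_\alpha=0$ for
$0<\re\alpha<a$. We get, almost surely,
\[
H(\bZ_n-\bZ_\infty)=\phi(t_n)\Big(\sum_{\alpha\in\Lambda}
e^{-\ii t_n\im\alpha}\eta^0_\alpha+o(1)\Big),\qquad
\eta_\alpha^0=\frac{(-1)^d}{d!}\lim_ne^{\alpha t_n}HJ_\alpha^d\bZ_n .
\]
The upper block is the claim for $\bZ_n$. By Lemma \ref{aver}, averaging the lower
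block divides each coefficient by $1-c\alpha$. It remains to show that
$\bM_n/n=o(e^{-at_n})$. The sequence $ne^{-at_n}$ eventually increases to
infinity, and $\sum_n(ne^{-at_n})^{-2}<\infty$. So this is the strong law for
martingales.

Finally, let $\ell$ be a non-zero row of $B_\alpha$. Then $\ell A=\alpha\ell$,
because $HJ_\alpha^{d+1}=0$. Let $L$ be a non-zero one among $\re\ell$ and
$\im\ell$. Since $\|Le^{tA}\|\le Ce^{at}$, Theorem \ref{tv} applies. The variable
$\xi^L$ is the real or imaginary part of an entry of $\eta_\alpha$, and it is
absolutely continuous on $\Omega_+$. So $\eta_\alpha\ne\mathbf 0$ almost surely on
$\Omega_+$. \qed

\appendix

\section{Deterministic lemmas}\label{appA}

The first lemma is a variant of the generalized Kronecker lemma of \cite{ACG19}.

\begin{lem}\label{abel}
Let $\sum_{k\ge m}\chi_k$ be a convergent series. Suppose that $v_{n,k}\to v$ for
each $k$ and that $\sup_n\big(|v_{n,m}|+\sum_k|v_{n,k+1}-v_{n,k}|\big)<\infty$.
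Then $\sum_kv_{n,k}\chi_k$ converges for each $n$, and it tends to
$v\sum_k\chi_k$.
\end{lem}

\begin{proof}
Let $\bar\chi_k=\sum_{l\ge k}\chi_l$, so that $\bar\chi_k\to0$. By summation by
parts, the series equals
$v_{n,m}\bar\chi_m+\sum_{k>m}(v_{n,k}-v_{n,k-1})\bar\chi_k$. Each term of the last
sum tends to zero, and its tails are small uniformly in $n$.
\end{proof}

\begin{lem}\label{aver}
Let $\gamma=1$, $\alpha=a+\ii\beta$ with $0<ca<1$, and $\phi(s)=e^{-as}(1+s)^d$
with $d\ge0$. Let $f/\phi$ be bounded on $[0,\infty)$. For $k\le n$, put
$s=t_n-t_k$ and $\bar f_{k,n}=\frac1n\sum_{m=k}^{n-1}f(t_m-t_k)$. Then
$|\bar f_{k,n}|\le C\phi(s)\sup|f/\phi|$. If moreover
$f(u)=\phi(u)(\eta e^{-\ii\beta u}+o(1))$ as $u\to\infty$, then
\[
\bar f_{k,n}=\phi(s)\Big(\frac{\eta e^{-\ii\beta s}}{1-c\alpha}+o(1)\Big)
\quad\text{as }s\to\infty,\text{ uniformly in }k.
\]
For $k=0$, the same holds with a sequence $f_m$ in place of $f(t_m)$.
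\end{lem}

\begin{proof}
Fix $b\in(ca,1)$. By \eqref{potter},
$\phi(t_m-t_k)\le e^{a(t_n-t_m)}\phi(s)\le C(n/(m+1))^b\phi(s)$. This gives the
bound. If $s\to\infty$, then $n\to\infty$ and $k/n\to0$. For $m=\lfloor ny\rfloor$
with $0<y<1$, we have $t_m-t_k=s+c\ln y+o(1)$. Hence
$e^{\ii\beta s}f(t_m-t_k)/\phi(s)\to\eta y^{-c\alpha}$, with domination by
$Cy^{-b}$. It remains to integrate over $y$.
\end{proof}

\begin{lem}\label{weights}
In case (ii) of Theorem \ref{rates}, put
$\mu_{n,k}=r_{k-1}^2\phi(t_n-t_k)^2/\sigma_n^2$ for $1\le k\le n$. Then:
\begin{itemize}
\item[(a)] $n\sigma_n^2\to\infty$ and $\phi(t_n)/\sigma_n\to0$;
\item[(b)] for each $T$, the total weight of $\{k:k\le T\text{ or }t_n-t_k\le T\}$
tends to zero;
\item[(c)] $\max_k\mu_{n,k}\to0$, and
$\sum_k\mu_{n,k}e^{\ii\beta(t_n-t_k)}\to0$ for every real $\beta\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
For $0<x<1$, since $2ac=1$,
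\[
n\sum_{nx\le k\le n}r_{k-1}^2\phi(t_n-t_k)^2\longrightarrow
c^2\int_x^1(1-c\ln y)^{2d}\,\frac{dy}y .
\]
The limit is finite, and it tends to infinity as $x\downarrow0$. So
$n\sigma_n^2\to\infty$, and the indices $k\ge nx$ have vanishing weight. By
Fatou's lemma,
\[
\frac{\sigma_n^2}{\phi(t_n)^2}=\sum_{k\le n}r_{k-1}^2e^{2at_k}
\Big(\frac{1+t_n-t_k}{1+t_n}\Big)^{2d}\longrightarrow\infty .
\]
So each fixed $k$ has vanishing weight. This proves (a) and (b).

For (c), let $\ell=2\pi/|\beta|$ and $I_i=\{k:i\ell\le t_k<(i+1)\ell\}$. Call the
block $I_i$ good if $i\ge T$ and $(i+1)\ell\le t_n-T$. By (b), the other blocks
have vanishing total weight. Up to a factor depending only on $n$,
\[
\mu_{n,k}/r_{k-1}=r_{k-1}e^{2at_k}(1+t_n-t_k)^{2d}.
\]
For $k,l$ in the same block, $l/k$ is bounded. So, as $i\to\infty$, we have
$e^{2a(t_l-t_k)}\sim l/k$ and $r_{l-1}/r_{k-1}\sim k/l$. Hence
$\mu_{n,k}/r_{k-1}$ is constant on each good block, up to a factor that tends to
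$1$ uniformly as $T\to\infty$.

The Riemann sums $\sum_{k\in I_i}r_{k-1}$ and
$\sum_{k\in I_i}r_{k-1}e^{-\ii\beta t_k}$ tend to $\ell$ and $0$ as $i\to\infty$.
Therefore, for large $T$, the contribution of a good block to the oscillating sum
is an arbitrarily small fraction of its weight. Also $\mu_{n,k}\le Cr_{k-1}$ on
good blocks. Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Stable convergence and martingale results}\label{appB}

Random vectors $Y_n$ converge \emph{stably} to a kernel $K$ if
$E[1_Bf(Y_n)]\to E[1_B\int f\,dK]$ for every event $B$ and every bounded
continuous $f$. The symbol $\otimes$ denotes the product of kernels. We use the
following known results.

\begin{theo}[{\cite[Proposition 3.1]{CP}}, as stated in {\cite[Theorem B.1]{ACG19}}]
\label{CP}
For each $n$, let $(T_{n,k})_{k\le k_n}$ be vector martingale differences with
respect to one filtration $(\cF_k)$. Suppose that
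$\sum_kT_{n,k}T_{n,k}^\top\to\Sigma$ in probability and that
$\max_k\|T_{n,k}\|\to0$ in $L^1$. Then $\sum_kT_{n,k}\to\cN(\mathbf 0,\Sigma)$
stably.
\end{theo}

\begin{theo}[L\'evy; see {\cite[\S12.15]{Wil}}]\label{BC}
Let $B_n\in\cF_n$. Almost surely, the series $\sum_n1_{B_n}$ and
$\sum_nP(B_n\mid\cF_{n-1})$ converge or diverge together. When they diverge, the
ratio of their partial sums tends to $1$.
\end{theo}

\begin{theo}[\cite{RS}]\label{RS}
Let $U_n,u_n,v_n$ be non-negative and adapted, with
$E[U_{n+1}\mid\cF_n]\le U_n-u_n+v_n$. Then $\sum_nu_n<\infty$ almost surely on
$\{\sum_nv_n<\infty\}$.
\end{theo}

\end{document}
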